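\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{defi}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Aff}{\mathbf A}
\newcommand{\gm}{\mathbf G_m}
\newcommand{\sA}{\mathscr A}
\newcommand{\bA}{\overline{\mathscr A}}
\newcommand{\sC}{\mathscr C}
\newcommand{\sK}{\mathscr K}
\newcommand{\sS}{\mathscr S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
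\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pr}{pr}
\let\leq\leqslant
\let\geq\geqslant

\title[Integral points on punctured toric varieties]{Integral points of bounded height on punctured toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count integral points of bounded height on the complement, in a toric variety, of an invariant divisor and of a non-invariant closed subset of codimension at least two. We also give a combinatorial criterion for such counts to hold with a power saving.

\medskip\noindent\textsc{R\'esum\'e.}
Nous comptons les points entiers de hauteur born\'ee d'une vari\'et\'e torique priv\'ee d'un diviseur invariant et d'un ferm\'e non invariant de codimension au moins deux. Nous donnons aussi un crit\`ere combinatoire pour que le terme d'erreur gagne une puissance.
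\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with integral points on open subsets of toric varieties which need not be toric themselves. Let $X$ be a smooth projective toric variety over a number field~$F$, with open torus~$T$. Let $D$ be a $T$-stable reduced divisor, let $U=X\setminus D$, and let $Z\subset U$ be any closed subset of codimension at least two. We consider the number $\mathrm N(B)$ of points of~$T(F)$ of height at most~$B$ which are integral on a model of $W=U\setminus Z$.

For $W=X$, the asymptotic behavior of $\mathrm N(B)$ was found by Batyrev and Tschinkel \cite{BT96,BT98}; Salberger~\cite{Sal} and de la Bret\`eche~\cite{dlB} treated split varieties over~$\Q$ by means of universal torsors. For $Z=\varnothing$ and $-(K_X+D)$ big, Chambert-Loir and Tschinkel~\cite{CLT} stated an asymptotic formula for the log-anticanonical height. Wilsch~\cite{Wil} showed that their exponent of $\log B$ can be too large. Santens~\cite{San} then proved a corrected formula, without error term, assuming that $\bar F[U]^*=\bar F^*$; he interprets the constant in the manner of Peyre and also considers other big heights. Further invariant conditions on split toric varieties are studied by Moerman~\cite{Mo}.

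The effect of removing a subset of codimension two is the subject of questions of Hassett--Tschinkel~\cite{HT} and Wittenberg~\cite[Question~2.11]{Wit}. For toric varieties, strong approximation is preserved in many cases \cite{Wei,Chen,WXZ}, but not always~\cite{CX}. The closest counting result is due to Huang~\cite{Hu}. He takes $F=\Q$, $D=\varnothing$, and $X$ split with $-K_X$ globally generated, and his error terms save at most a factor $\log B$.

Our first result concerns the log-anticanonical height, $-(K_X+D)$ being big. Let $T_U$ be the torus with character group $\bar F[U]^*/\bar F^*$ and let $\pi\colon U\to T_U$ be the natural map. Suppose that \emph{one} of the following conditions holds:
\begin{itemize}
\item[(H1)] the group of units $T_U(\fo_F)$ is finite;
\item[(H2)] $Z$ has codimension at least two in every fiber of~$\pi$;
\item[(H3)] $\rank T'(\fo_F)>\dim T'$ for every $F$-simple quotient $T'$ of~$T_U$;
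\item[(H4)] $T_U$ is split.
\end{itemize}
Theorem~\ref{thm.main} then gives
\[ \mathrm N(B)=(\Theta+o(1))\,B(\log B)^{b-1}, \]
and under (H1) the term $o(1)$ is $O((\log B)^{-1+\eps})$. The case $Z=\varnothing$ is always covered. An arbitrary~$Z$ is allowed in the setting of~\cite{San}, for all split toric varieties over all number fields, and \emph{for all toric varieties as soon as $F$ has degree at least~$5$ and at least two complex places}.

The integer~$b$ is the dimension of a complex of cones~$\sC$, defined in \S\ref{ss.complex}. A point of~$\sC$ consists of a nonnegative number for each component of $U\setminus T$ and, for each archimedean place, of a point of the cone over the analytic Clemens complex of~$D$ (see~\cite{CLT10}); these data are subject to the product formula. The constant~$\Theta$, given by~\eqref{eq.Theta}, is built from:
\begin{itemize}
\item volumes of slices of the $b$-dimensional cones of~$\sC$;
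\item archimedean integrals attached to the corresponding strata of~$D$;
\item the mean value, over a group of units, of a product of local densities.
\end{itemize}
It is the limit of the constants obtained by imposing the avoidance of~$Z$ at finitely many places only.

Our second result, Theorem~\ref{thm.power}, allows any big divisor~$L$ and any closed subset~$Z\neq U$. It characterizes the triples $(X,D,L)$ with $U\neq T$ for which one always has
\[ \mathrm N(B)=B^aQ(\log B)+O(B^{a-\delta}), \]
with a polynomial~$Q$ and $\delta>0$. The criterion is met for all $D$ and~$L$ if $X$ is split over~$\Q$ or over an imaginary quadratic field. It is met for all $F$, $X$ and~$L$ if $D$ is empty or geometrically irreducible. In particular, one saves a power of~$B$ in the count of integral points on the varieties considered in~\cite{Hu}.

We have not been able to prove the first result without any of (H1)--(H4). The difficulty is already visible for $U=\Aff^1\times T'$ and $Z=\Aff^1\times\{1\}$ over~$\Q$, where $T'$ is the norm one torus of a complex cubic field. One then has to count the powers $\upsilon^k$ of a unit for which $\upsilon^k-1$ is divisible by no rational prime. Whether there are infinitely many is the subject of a conjecture of Ailon and Rudnick~\cite{AR}.

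\medskip
The paper is organized as follows. Section~\ref{sec.tools} contains the geometric preliminaries and two sieves. The first is a uniform form of Ekedahl's sieve~\cite{Ek}, based on a lemma of Browning and Heath-Brown~\cite{BHB}. The second is a geometric sieve for groups of units; its proof borrows auxiliary polynomials, interpolation determinants and zero estimates from transcendence theory. The counting is done in Section~\ref{sec.main}. We use Cox coordinates, as in \cite{Sal,San}, and count in translated boxes, as proposed by Peyre~\cite{Pe} and done for rational points in~\cite{TTT}. Only some of the coordinates are summed at a time, in the spirit of the hyperbola method~\cite{BB}. This replaces the harmonic analysis of~\cite{CLT}, which requires invariance under a compact open subgroup of the finite adelic torus.

\section{Toolbox}\label{sec.tools}

The letters $c$ and~$\delta$ denote positive constants which may change from line to line, unless they are given another meaning. Constants may depend on the geometric data, the height, the integral structure and~$\eps$.

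\subsection{Tori and toric varieties}\label{ss.toric}
Let $E/F$ be a finite Galois extension splitting~$T$, with group~$\Gamma$ and decomposition groups~$\Gamma_v$. Let $N$ be the real vector space spanned by the cocharacters of~$T_E$, let $N_v=N^{\Gamma_v}$, and let $n^\natural$ be the average of the $\Gamma$-conjugates of $n\in N$. Define $\log_v\colon T(F_v)\to N_v$ by $\langle\chi,\log_vx\rangle=-\log|\chi(x)|_v$ for all characters~$\chi$. The product formula reads $\sum_v(\log_vx)^\natural=0$ for $x\in T(F)$.

The group of \emph{units} $T(\fo_F)$ consists of the $x\in T(F)$ with $\log_vx=0$ for all finite~$v$. By Dirichlet's theorem for tori~\cite{Shyr}, it maps with finite kernel onto a lattice in
\[ N^0=\Big\{(n_v)\in\prod_{v\mid\infty}N_v\ ;\ \sum n_v^\natural=0\Big\}. \]
Hence a surjection of tori maps the units onto a subgroup of finite index. If $F$ has $r_2$ complex places, the units of an anisotropic torus~$T'$ have rank at least $r_2\dim T'$. This shows that (H3) holds when $r_2\geq2$ and $[F:\Q]\geq5$.

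Let $\Sigma$ be the fan of~$X_E$. Let $(e_i)_{i\in\bA}$ be the primitive generators of its rays and $D_i$ the corresponding divisors. Every $n\in N$ is uniquely a sum $\sum\lambda_i(n)e_i$, where $\lambda_i(n)\geq0$ and the $e_i$ with $\lambda_i(n)>0$ span a cone of~$\Sigma$. Write $\bA=\bA_D\sqcup\bA_U$, according to whether $D_i$ lies in~$D$ or not, and let $\sA_U$ be the set of $\Gamma$-orbits in~$\bA_U$. For $\alpha\in\sA_U$ and $i\in\alpha$, let $F_\alpha$ be the field of definition of~$D_i$ and put $e_\alpha=e_i^\natural$. We always assume $U\neq T$, that is, $\sA_U\neq\varnothing$.

For $I\subset\sA_U$, let $\bar I$ be the union of the orbits in~$I$ and let $N_I$ be the span of the $e_i$, $i\in\bar I$. The affine space $\Aff_I=\prod_{\alpha\in I}\Res_{F_\alpha/F}\Aff^1$ has geometric coordinates $(y_i)_{i\in\bar I}$. Its open torus~$P_I$ maps to~$T$ by $\mu(y)=\prod e_i(y_i)$. This map extends to the open set $\Aff_I^\circ$ on which the $e_i$ with $y_i=0$ span a cone of~$\Sigma$; the complement of~$\Aff_I^\circ$ has codimension at least two (see~\cite{Cox}).

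Let $Z\neq U$ be a closed subset of~$U$. We call $x\in T(F)$ \emph{$I$-generic} if the inverse image of~$Z$ in~$\Aff_I^\circ$ under $y\mapsto x\mu(y)$ has codimension at least two. The map $T\times\Aff_I^\circ\to U$ is flat. So, if $Z$ has codimension at least two, all points of some dense open subset of~$T$ are $I$-generic. For $I=\sA_U$, one has $T_U=T/\mu(P_I)$, and $y\mapsto x\mu(y)$ is a flat surjection onto the fiber of~$\pi$ through~$x$. In this case $x$ is $I$-generic if and only if $Z$ has codimension at least two in that fiber.

\subsection{Heights and integral points}
Let $L$ be a big divisor on~$X$. It is $\Q$-linearly equivalent to $\sum l_iD_i$, for a $\Gamma$-invariant family~$(l_i)$. Put $\varphi=\sum l_i\lambda_i$. By a \emph{height} for~$L$ we mean a function $H=e^h$ on~$T(F)$ with
\[ h(x)=\sum_v\varphi(\log_vx)+\sum_{v\nmid\infty}\eta_v(x)+\eta_\infty(x). \]
Here $\eta_v$ is locally constant on $X(F_v)$ and zero for almost all~$v$, and $\eta_\infty$ is H\"older continuous on $X(F\otimes\R)$. The first sum is the height for the canonical toric metric, which is Lipschitz at infinity. Thus all smooth adelic metrics are allowed.

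Let $\mathscr W$ be a flat separated model of finite type of $W=U\setminus Z$ over~$\fo_F$. An \emph{integral structure} is a family of compact open subsets $\Omega_v\subset U(F_v)$, for $v$ finite, such that $\Omega_v=\mathscr W(\fo_v)$ for almost all~$v$. A point of~$T(F)$ is \emph{integral} if it lies in every~$\Omega_v$, and $\mathrm N(B)$ is the number of integral points with $H(x)\leq B$.

\subsection{The critical complex}\label{ss.complex}
Consider the vector space
\[ V=\Big\{z=\big((u_\alpha),(n_v)\big)\in\R^{\sA_U}\times\prod_{v\mid\infty}N_v\ ;\ \sum u_\alpha e_\alpha+\sum n_v^\natural=0\Big\}, \]
with a Euclidean norm, and the cone $\sK\subset V$ on which all $u_\alpha$ are nonnegative. We have $V=\iota(\R^{\sA_U})\oplus N^0$, where $\iota(u)$ has first component~$u$, and $n_v$ equal to $-\sum u_\alpha e_\alpha$ at one chosen place and to~$0$ at the others. The signs of the~$u_\alpha$ and the cones of~$\Sigma$ containing the~$n_v$ define a complete fan in~$V$. Put
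\[ m(z)=\sum u_\alpha,\qquad \ell(z)=\sum l_\alpha u_\alpha+\sum\varphi(n_v). \]
The function~$\ell$ depends only on the class of~$L$. As $L$ is big, all $l_i$ can be chosen positive, so $\ell>0$ on $\sK\setminus\{0\}$. We set
\[ a=\max_{\sK\setminus\{0\}}m/\ell>0,\qquad \sC=\{z\in\sK\ ;\ m(z)=a\ell(z)\},\qquad b=\dim\sC. \]
The set~$\sC$ is a union of cones of the fan. For $I\subset\sA_U$, let $V_I\subset V$ be the subspace on which $u_\alpha=0$ for $\alpha\notin I$ and $n_v\in N_I$ for all~$v$. We write $V_U$ for $V_{\sA_U}$. By Dirichlet's theorem, (H1) is equivalent to $V_U=V$.

Define a continuous map $\mathsf r\colon\sK\to\sK$ by
\[ u_\alpha\mapsto u_\alpha+\sum_v\sum_{i\in\alpha}\lambda_i(n_v),\qquad n_v\mapsto\sum_{i\in\bA_D}\lambda_i(n_v)e_i. \]
Then $\mathsf r(z)-z\in V_U$, $\ell(\mathsf r(z))=\ell(z)$, and $m(\mathsf r(z))-m(z)\gg|\mathsf r(z)-z|$. In particular, $\mathsf r$ fixes every point of~$\sC$.

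\begin{lemm}\label{lem.cones}
Let $L=-(K_X+D)$. Then $a=1$, and $\ell(z)-m(z)\gg\dist(z,\sC)$ on~$\sK$. Let $C$ be a $b$-dimensional cone of~$\sC$, let $V_C$ be its span and $V_C^0=V_C\cap\ker m$. Then no $u_\alpha$ vanishes identically on~$C$, and $V=V_C^0+V_U$.
\end{lemm}
\begin{proof}
Take $l_i=1$ on~$\bA_U$ and $l_i=0$ on~$\bA_D$. Then $m\circ\mathsf r=\ell$, which gives $a=1$, $\sC=\mathsf r(\sK)$ and the inequality. Let $z$ lie in the relative interior of~$C$, which is open in~$\sC$. If $w$ is small and $z+w\in\sK$, then $\mathsf r(z+w)\in C$. First take for~$w$ a small positive multiple of $\iota(1,\dots,1)\in V_U$. All $u_\alpha$ are positive at $\mathsf r(z+w)$, and $\mathsf r(z+w)-z$ is a vector of $V_C\cap V_U$ on which $m>0$. Consequently $z$ is interior to~$\sK$, and $V_C+V_U=V_C^0+V_U$. Finally, every small $w\in V$ is congruent modulo~$V_U$ to $\mathsf r(z+w)-z\in V_C$.
\end{proof}

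\begin{defi}
The triple $(X,D,L)$ is \emph{anchored} if every $z\in\sC$ belongs to $V_{I(z)}$, where $I(z)=\{\alpha\,;\,u_\alpha>0\}$.
\end{defi}

It suffices to check this on the rays of~$\sC$. Suppose that all geometric components of~$D$ are defined over~$F$. For $z\in\sC$, the $n_v$ are then $\Gamma$-invariant, so that $\sum n_v=-\sum u_\alpha e_\alpha\in N_{I(z)}$. Hence the triple is anchored if $F$ has a single archimedean place. It is also anchored if $D$ has at most one component, because all $n_v$ then lie on one ray. On the other hand, $\mathbf P^2$ with two boundary lines is not anchored if $F$ has two archimedean places.

\subsection{Sieving lattice points}
Fix a finite set of primes~$S$. Let $R\geq2$ and let $f_j\in\Z[y_1,\dots,y_n]$ be a bounded number of polynomials of bounded degree, with coefficients at most~$e^R$ in absolute value. Let $1\leq Y\leq Y_1,\dots,Y_n\leq e^R$, $\Upsilon=\prod Y_i$, and $\mathscr B_0=\prod[-Y_i,Y_i]$. We use the following consequence of~\cite[Lemma~2.1]{BHB}: if the $f_j$ have no common factor in $\Z[y]$ and $2\leq M\leq Y$, then
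\begin{equation}\label{eq.BHB}
\#\{y\in\Z^n\cap\mathscr B_0\ ;\ \text{some prime $p>M$ divides all $f_j(y)$}\}\ll\Upsilon R/M .
\end{equation}
Let $\sS$ be the set of $y\in\Z^n$ such that no prime outside~$S$ divides all $f_j(y)$. Let $\rho(k)$ be the proportion of points of $(\Z/k\Z)^n$ at which all $f_j$ vanish, and let $\fS=\prod_{p\notin S}(1-\rho(p))$.

\begin{prop}\label{prop.lattice}
Let $0<\eps<1$. For every box $\mathscr B\subset\mathscr B_0$, every integer $q\geq1$ whose prime factors lie in~$S$, and every $y_0\in\Z^n$,
\[ \#\{y\in\sS\cap\mathscr B\ ;\ y\equiv y_0\bmod q\}=\fS\,q^{-n}\vol(\mathscr B)+O\big(\Upsilon e^{R^\eps}Y^{-\eps/4}\big). \]
No coprimality of the~$f_j$ is assumed.
\end{prop}
\begin{proof}
We may assume that $Y$ is large. If a prime outside~$S$ divides all coefficients, then $\sS=\varnothing$ and $\fS=0$. So we may assume that the coefficients have no common divisor. Suppose that the $f_j$ have a nonconstant common factor $f\in\Z[y]$. Then $\fS=0$, by the theorems of Lang--Weil and Chebotarev. For $y\in\sS\cap\mathscr B_0$, the integer $f(y)$ is an $S$-unit of size $e^{O(R)}$. There are $O(R^{\#S})$ such integers and each is taken $O(\Upsilon/Y)$ times, which settles this case.

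Otherwise, there are two combinations $f,g$ of the~$f_j$, with bounded integer coefficients, which are coprime in~$\Q[y]$. Taking resultants, we find for each~$i$ a nonzero polynomial in the ideal $(f,g)$ which does not involve~$y_i$ and has coefficients $e^{O(R)}$. If none of these polynomials vanishes modulo~$p$, then $f$ and~$g$ are coprime modulo~$p$ and $\rho(p)\ll p^{-2}$. For the $O(R)$ other primes, $\rho(p)\ll p^{-1}$. Letting $k$ run over the squarefree integers prime to~$S$, we get
\begin{equation}\label{eq.rankin}
\sum_k\rho(k)k^{\eps/2}\leq\exp(O(R^{\eps/2})).
\end{equation}
Let $M=Y^{1/2}$ and let $\mathscr D(y)$ be the set of those~$k$ which divide all $f_j(y)$. Consider the sum of the M\"obius function over the $k\leq M$ in~$\mathscr D(y)$. If $\mathscr D(y)$ contains a prime $p\leq M$, we pair $k$ with~$kp$ and see that the sum is bounded in absolute value by $\#(\mathscr D(y)\cap(M,M^2])$. If not, the sum is~$1$, and either $y\in\sS$ or $y$ is counted in~\eqref{eq.BHB}. For $k\leq Y$, the number of $y\in\mathscr B$ with $y\equiv y_0\bmod q$ and $k\in\mathscr D(y)$ is $\rho(k)(q^{-n}\vol(\mathscr B)+O(\Upsilon k/Y))$. The total error is therefore
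\[ \ll\Upsilon\Big(\frac MY\sum_{k\leq M}\rho(k)+\sum_{k>M}\rho(k)+\frac RM\Big), \]
and we conclude by~\eqref{eq.rankin}.
\end{proof}

\subsection{Sieving units}\label{ss.units}
In this subsection, $E$ is any number field and $G\subset\gm^n(\fo_E)$ is a free subgroup of rank~$r$. For an integer $R\geq1$, let $G(R)$ be the set of its elements whose coordinates in a fixed basis lie in $[-R,R]$. Let $\varrho$ be the minimum, over all subtori $H\neq\gm^n$, of
\[ \rank(G/G\cap H)\,/\dim(\gm^n/H). \]
We assume that $\varrho\geq1$.

We recall the zero estimate of Masser~\cite{Mas} and Philippon~\cite[Th\'eor\`eme~2.1]{Phi}. If a nonzero complex polynomial of degree at most~$d$ vanishes at all products of $n$ elements of a finite subset of $\gm^n(\mathbf C)$ containing~$1$, then this subset has $O(d^{\dim(\gm^n/H)})$ classes modulo some subtorus $H\neq\gm^n$. Consequently:
\begin{equation}\label{eq.zero}
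\text{a nonzero polynomial vanishing on $G(R)$ has degree $\gg R^\varrho$.}
\end{equation}

Let $Y\subset\gm^n$ be a closed subset over~$E$, of codimension at least~$k\geq1$. We denote by~$\fp$ a prime of~$E$ and by~$p$ its residue characteristic. Let $A_\fp$ be the set of $\gamma\in G(R)$ whose reduction modulo~$\fp$ lies in the Zariski closure of~$Y$ over~$\fo_E$. Let $\delta_\fp=\#A_\fp/\#G(R)$ be its \emph{density}.

The vanishing on~$Y$ of a polynomial~$\Psi$ of degree at most~$d$ is expressed by $O(d^{n-k})$ linear equations with coefficients in~$\fo_E$ of size~$e^{O(d)}$. Indeed, the function field of a component of~$Y$ is finite over a field of rational functions~$E(t)$ in at most $n-k$ variables. In a basis, multiplication by the coordinates is given by commuting matrices $M_i/q$, with $M_i$ and~$q$ defined over~$\fo_E[t]$. The equations state that $q^d\Psi(M_1/q,\dots,M_n/q)$, a matrix of polynomials of degree $O(d)$ in~$t$, is zero.

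\begin{lemm}\label{lem.dense}
Let $0<\delta\leq1/2$ and $J=\delta^{-1}\log\delta^{-1}$. If $R/J^{1/(k\varrho)}$ exceeds a suitable constant, then
\[ \sum_{\delta_\fp\geq\delta}\log p\ll J^{(1+1/\varrho)/k}. \]
\end{lemm}
\begin{proof}
Put $J_1=\lceil C_1J\rceil$, $d=\lceil C_2J_1^{1/k}\rceil$ and $R_1=\lceil C_3d^{1/\varrho}\rceil$, where the large constants $C_2,C_3$ are chosen first and $C_1$ afterwards. We may assume $R_1\leq R$. Let $s=\binom{d+n}n$. By~\eqref{eq.zero}, the matrix of the values on $G(R_1)$ of the monomials of degree at most~$d$ has a nonzero minor $\Delta\in\fo_E$ of size~$s$. One has $\log|\Nm\Delta|\ll sdR_1$.

Suppose that $\delta_\fp\geq\delta$, and draw $\sigma_1,\dots,\sigma_{J_1}$ independently and uniformly from $G(2R)$. A given element of $G(R)$ lies in $\sigma_j^{-1}A_\fp$ with probability at least $2^{-r}\delta$. Since $\#G(R_1)\ll J_1^r$, we have $\#G(R_1)\exp(-2^{-r}\delta J_1)<1$. Hence the sets $\sigma_j^{-1}A_\fp$ cover $G(R_1)$ for some choice of the~$\sigma_j$. The polynomials of degree at most~$d$ over~$\fo_E$ which vanish on all $\sigma_j^{-1}Y$ form a saturated submodule of corank $O(J_1d^{n-k})$, which is at most~$s/2$. They all vanish on $G(R_1)$ modulo~$\fp$. Thus $\Delta$ has valuation at least $s/2$ at~$\fp$, and the lemma follows.
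\end{proof}

\begin{lemm}\label{lem.sparse}
Let $k=2$ and $J=\lfloor R^2/\log R\rfloor$. The union of the sets $A_\fp$ with $\delta_\fp\leq1/J$ has density $O((\log R)^{-1/2})$.
\end{lemm}
\begin{proof}
Let $\beta$ be this density. We may assume that $R$ is large and $\beta\geq1/\log R$. Fix $\gamma\in G(R)$ and draw $\sigma_1,\dots,\sigma_J$ successively from $G(2R)$. At step~$j$, record one new prime~$\fp$ with $\delta_\fp\leq1/J$ and $\gamma\sigma_j\in A_\fp$, if there is one. As long as at most $\beta J/2$ primes are recorded, their sets $A_\fp$ have total density at most~$\beta/2$, so the next step succeeds with conditional probability at least $2^{-r-1}\beta$. By Chernoff's inequality, at least $2^{-r-2}\beta J$ primes are recorded, except with probability $e^{-c\beta J}$. We may therefore fix the~$\sigma_j$ so that this holds for all $\gamma\in G(R)$.

By Siegel's lemma, there is a nonzero polynomial~$\Psi$ over~$\fo_E$, of degree at most $d\asymp J^{1/2}$ and with coefficients of size $e^{O(dR)}$, which vanishes on all $\sigma_j^{-1}Y$. Since $d=o(R)$, \eqref{eq.zero} provides $\gamma\in G(R)$ with $\Psi(\gamma)\neq0$. This algebraic integer has $O(dR/\log R)$ prime divisors, and all primes recorded for~$\gamma$ are among them. Hence $\beta J\ll J^{1/2}R/\log R$.
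\end{proof}

\begin{prop}\label{prop.units}
Assume that $\varrho>1$, or that $G=\langle\upsilon\rangle^n$ for a unit~$\upsilon$ of infinite order (in which case $\varrho=1$). The upper limit as $R\to\infty$ of each of the following quantities tends to~$0$ as $M\to\infty$:
\begin{enumerate}
\item[a)] for $k=1$, the mean over $\gamma\in G(R)$ of $\min\big(1,\sum_{\fp\,;\,p>M,\ \gamma\in A_\fp}1/p\big)$;
\item[b)] for $k=2$, the density of $\bigcup_{p>M}A_\fp$.
\end{enumerate}
\end{prop}
\begin{proof}
a) We may assume that $Y$ is a hypersurface $f=0$, with $f$ over~$\fo_E$. Lemma~\ref{lem.dense}, with $\delta=(\log p)^{-1/3}$, shows that $\delta_\fp<(\log p)^{-1/3}$ for large $p\leq R$. The primes with $M<p\leq R$ thus contribute $O((\log M)^{-1/3})$. It also follows that $Y\cap G(R)$ has density~$o(1)$. If $f(\gamma)\neq0$, it has $O(R/\log R)$ prime divisors, and those with $p>R$ contribute $O(1/\log R)$.

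b) By Lemma~\ref{lem.sparse}, only the primes with $\delta_\fp>R^{-2}\log R$ matter. Suppose that $\varrho>1$ and fix a small $\delta_0>0$. Lemma~\ref{lem.dense} applies to all $\delta\geq R^{-2}$, and its exponent $(1+1/\varrho)/2$ is less than~$1$. Summing over dyadic values of~$\delta$, we find that the primes with $R^{-2}\leq\delta_\fp\leq\delta_0$ have total density $O(\delta_0^c)$. By the same lemma, those with $\delta_\fp>\delta_0$ are bounded independently of~$R$. This proves the claim.

Now let $G=\langle\upsilon\rangle^n$ and let $o_\fp$ be the order of~$\upsilon$ modulo~$\fp$. Considering the divisors of $\upsilon^j-1$ shows that $o_\fp\gg\log p$ and that $O(y^2)$ primes have $o_\fp\leq y$ (compare~\cite{Mat}). Hence
\begin{equation}\label{eq.orders}
\sum_\fp\big(o_\fp^{-7/3}+(p\,o_\fp)^{-1}\big)<\infty.
\end{equation}
A variety of codimension~$k$ and bounded degree has $O(j^{n-k})$ points with coordinates in a given set of $j$~elements, so $\delta_\fp\ll\min(o_\fp,R)^{-k}$. We may thus restrict to $o_\fp\leq R$, and \eqref{eq.orders} disposes of subsets of codimension three. Enlarging~$E$, we assume that $Y$ is geometrically irreducible of codimension two.

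Suppose that $Y$ is a coset $\chi_1=c_1$, $\chi_2=c_2$, with independent characters~$\chi_j$. Assume first that some $c_j$ is multiplicatively independent of~$\upsilon$. By the pigeonhole principle, a prime with $A_\fp\neq\varnothing$ and $o_\fp\leq y$ divides $\upsilon^ic_j^{i'}-1$ for some $(i,i')\neq0$ with $|i|,|i'|\leq y^{1/2}$. There are $O(y^{3/2})$ such primes, so $\sum o_\fp^{-2}$ converges over them. In the opposite case, $c_j^q=\upsilon^{s_j}$ for $j=1,2$ and some $q\geq1$. Then $A_\fp$ is contained in the set of~$\gamma$ with $\chi_j(\gamma)^q\upsilon^{-s_j}\in\langle\upsilon^{o_\fp}\rangle$ for $j=1,2$. This set depends only on~$o_\fp$ and has density $O(o_\fp^{-2})$; we sum over the values $o_\fp\gg\log M$.

Suppose finally that $Y$ is not a coset. Order the coordinates so that $x_1,\dots,x_{n-2}$ are algebraically independent on~$Y$. Forgetting $x_{n-1}$ or~$x_n$ maps $Y$ dominantly to a hypersurface of $\gm^{n-1}$, and these two hypersurfaces are not both cosets. Say that the one with coordinates $x_1,\dots,x_{n-2},x_n$ is not a coset, and call it~$Y'$. For some $i\leq n-2$, it is stable under no one-dimensional subtorus of the $(x_i,x_n)$-plane; otherwise its stabilizer would have dimension $n-2$. Slice $Y'$ by the translates of this plane. For reasons of degree, the cosets that are components of a slice have finitely many possible directions, in any characteristic. For each direction, including those of the two axes, the cosets contained in~$Y'$ sweep out a proper closed subset. After removing from~$Y$ a fixed closed subset of codimension three in~$\gm^n$, the following therefore holds modulo almost all~$\fp$: the map $Y\to Y'$ has bounded fibers, and each point of its image lies on a component of a slice which is a curve and not a coset.

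Corvaja and Zannier~\cite[Corollary~2]{CZ} proved that, in characteristic~$p$, an absolutely irreducible curve of bounded degree in~$\gm^2$ which is not a coset has $O(j^{2/3}+j^2/p)$ points whose coordinates are $j$th roots of unity. There are $o_\fp^{n-3}$ slices to consider. The remaining part of~$A_\fp$ thus has density $O(o_\fp^{-7/3}+(p\,o_\fp)^{-1})$, and \eqref{eq.orders} concludes the proof.
\end{proof}

\section{Integral points}\label{sec.main}

\subsection{Setup}
Weil restriction from~$F$ to~$\Q$ turns $X,T,U,W$ into data of the same kind, with the same integral points and heights. Geometrically, the new~$X$ is the product of the conjugates of the old one, and the new~$Z$ is the union of the inverse images of the conjugates of the old one. The objects of \S\ref{ss.complex} and the notion of $I$-generic point are unchanged. \emph{We therefore assume $F=\Q$}, except that (H1)--(H4) still refer to the original field. Elements of~$V$ are now pairs $z=(u,n)$.

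Let $T_c$ be the maximal compact subgroup of~$T(\R)$. For $n\in N_\infty$, let $\mathbf e(n)\in T(\R)$ be the point with positive coordinates and logarithm~$n$. Every $x\in T(\R)$ is uniquely a product $\theta(x)\mathbf e(\log_\infty x)$ with $\theta(x)\in T_c$. The function $h_\infty=\varphi\circ\log_\infty+\eta_\infty$ is uniformly H\"older on unit balls for an invariant metric on~$T(\R)$, because $T(\R)$ acts smoothly on the compact manifold~$X(\R)$.

\begin{lemm}\label{lem.arch}
Let $x\in T(\R)$, $n\in N_\infty$ and $R>0$. Assume that $\lambda_i(\log_\infty x)\geq R$ whenever $\lambda_i(n)>0$. Then $h_\infty(x\,\mathbf e(n))=h_\infty(x)+\varphi(n)+O(e^{-cR})$.
\end{lemm}
\begin{proof}
A maximal cone containing $\log_\infty x$ contains~$n$, and $\varphi$ is linear on it. In the corresponding chart, $x$ and $x\,\mathbf e(n)$ lie in the closed unit polydisc, and their coordinates differ by at most~$e^{-R}$.
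\end{proof}

Choose a finite set of primes~$S$ with the following properties. The ring $\fo_E[1/S]$ is principal, and the primes above~$S$ generate the class groups of the~$F_\alpha$. A prime $p\notin S$ is unramified in~$E$, one has $\eta_p=0$, and $\Omega_p$ consists of the points whose reduction, in the toric scheme of~$\Sigma$ over~$\fo_E$, avoids the closure of $D\cup Z$. Let $K$ be a compact open subgroup of $\prod_{p\in S}T(\Q_p)$ which preserves the $\Omega_p$ and the~$\eta_p$. Let $\Xi$ be the discrete set $\big(\prod_{p\in S}(T(\Q_p)\cap\Omega_p)\big)/K$.

For $x\in T(\Q_p)$, put $k_{i,p}(x)=\lfloor\lambda_i(\log_px)/\log p\rfloor$. For $I\subset\sA_U$, let $\fo_I=\prod_{\alpha\in I}\fo_{F_\alpha}$. The element $(p^{k_{i,p}(x)})_{i\in\bar I}$ of $P_I(\Q_p)$ generates an ideal $\mathfrak a_{I,p}(x)$ of $\fo_I\otimes\Z_p$. For $x\in T(\Q)$, these define an ideal $\mathfrak a_I(x)=(\mathfrak a_\alpha(x))$ of~$\fo_I$, and we set $u_\alpha(x)=\log\Nm\mathfrak a_\alpha(x)$. For $x_S=(x_p)\in\Xi$, put
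\[ n_p=\log_px_p-\sum_{i\in\bA_U}k_{i,p}(x_p)\log p\cdot e_i,\qquad n_S=\sum_{p\in S}n_p^\natural,\qquad h_S=\sum_{p\in S}\big(\varphi(n_p)+\eta_p(x_p)\big). \]
These functions are bounded on~$\Xi$, since $\Omega_p$ is compact in~$U(\Q_p)$.

Consider the space $\mathsf Y=V\times T_c\times\Xi$, on which $V$ acts by translations. For a function~$\Phi$ on~$\mathsf Y$ and $v\in V$, put $\Phi^v(\bx)=\Phi(\bx-v)$. To a point $\bx=((u,n),\theta,x_S)$ we attach
\[ x_\infty=\theta\,\mathbf e(n-n_S),\qquad h(\bx)=\sum l_\alpha u_\alpha+h_\infty(x_\infty)+h_S=\ell(u,n)+O(1). \]
By the product formula, an integral point~$x$ has a \emph{position}
\[ z(x)=(u(x),\log_\infty x+n_S(x))\in\sK. \]
It defines a point $\bx=(z(x),\theta(x),x)$ of~$\mathsf Y$, and $h(\bx)=h(x)$. We study the measure
\[ \nu(\Phi)=\sum_{x\text{ integral}}e^{-m(z(x))}\Phi(\bx). \]
It is \emph{translation bounded}: the sets $|z-z_0|\leq1$ have mass~$O(1)$. Indeed, such a set allows $O(e^{m(z_0)})$ ideals $\mathfrak a_{\sA_U}(x)$. The ideal and~$z_0$ determine $\log_px$ for $p\notin S$, and determine the other $\log_vx$ up to~$O(1)$. This leaves $O(1)$ choices for~$x$, as $T(\Q)$ is discrete in the adelic torus.

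We write $\|\Phi\|$ for the sum of the supremum of~$|\Phi|$ and of its H\"older constant in $(z,\theta)$, taken uniformly in~$x_S$, with the exponent of~$\eta_\infty$.

\subsection{Summation along quasi-split tori}
Fix a nonempty $I\subset\sA_U$. Choose integral ideals~$\mathfrak c$ of~$\fo_I$, trivial outside~$S$ and including~$\fo_I$, which represent the class group. For a pair $\bb=(x_0,\mathfrak c)$ with $x_0\in T(\Q)$, put
\[ \sS_p(\bb)=\{y\in P_I(\Q_p)\ ;\ x_0\mu(y)\in\Omega_p\text{ and }(y)=\mathfrak c\,\mathfrak a_{I,p}(x_0\mu(y))\}. \]
This is an open subset of $\mathfrak c\otimes\Z_p$; we give the latter volume~$1$. Let $c_p$ generate~$\mathfrak c$ at~$p$, with $c_p=1$ for $p\notin S$. If $y\in\sS_p(\bb)$ and $x=x_0\mu(y)$, then
\begin{equation}\label{eq.base}
\lambda_i\big(\log_p(x_0\mu(c_p))\big)=
\begin{cases}\lambda_i(\log_px)-k_{i,p}(x)\log p& i\in\bar I,\\ \lambda_i(\log_px)& i\notin\bar I,\end{cases}
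\end{equation}
because the numbers on the right are nonnegative and supported on a cone of~$\Sigma$.

Call $\bb$ a \emph{base} if $\sS_p(\bb)\neq\varnothing$ for $p\in S$, and $\lambda_i(\log_px_0)=0$ for $p\notin S$ and $i\in\bar I\cup\bA_D$. By~\eqref{eq.base}, this holds if all $\sS_p(\bb)$ are nonempty. Moreover, \eqref{eq.base} expresses $n_S$ and the $u_\alpha$, $\alpha\notin I$, in terms of~$\bb$ alone. Given a base, $y\in P_I(\R)$ and $y_S\in\prod_{p\in S}\sS_p(\bb)$, let $\bx(\bb,y,y_S)\in\mathsf Y$ be the point with these~$u_\alpha$ and with
\[ u_\alpha=\log(|\Nm y_\alpha|/\Nm\mathfrak c_\alpha)\quad(\alpha\in I),\qquad x_\infty=x_0\mu(y),\qquad x_S=x_0\mu(y_S). \]
Its position does lie in~$V$, by the product formula for~$x_0$.

By Dirichlet's theorem, there is a smooth function $\omega\geq0$ on $P_I(\R)$, invariant under $\R_{>0}^I$ and compactly supported modulo this group, with $\sum_{\upsilon\in\fo_I^*}\omega(\upsilon y)=1$. Put $\fS(\bb)=\prod_{p\notin S}\vol\sS_p(\bb)$ and
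\begin{equation}\label{eq.nuI}
\nu_I(\Phi)=\sum_{\bb}\fS(\bb)\iint\omega(y)\,(e^{-m}\Phi)\big(\bx(\bb,y,y_S)\big)\dd y\dd y_S .
\end{equation}
The sum is over all bases, and $\mathrm dy$ is the Lebesgue measure giving~$\mathfrak c$ covolume~$1$.

\begin{prop}\label{prop.local}
The measure~$\nu_I$ is translation bounded, independent of~$\omega$, and invariant under~$V_I$. It is nonzero if there is an $I$-generic integral point. For every $\eps>0$ there is $\delta>0$ such that, if $\Phi$ is supported within a bounded distance of $z_0\in V$,
\[ \nu(\Phi)=\nu_I(\Phi)+O\Big(\|\Phi\|\exp\big(|z_0|^\eps-\delta\min_{\alpha\in I}u_\alpha(z_0)\big)\Big). \]
\end{prop}
\begin{proof}
A unit $\upsilon\in\fo_I^*$ acts by $(x_0,y,y_S)\mapsto(x_0\mu(\upsilon)^{-1},\upsilon y,\upsilon y_S)$. This preserves everything in~\eqref{eq.nuI} except~$\omega$, so $\nu_I$ is an integral over the quotient by~$\fo_I^*$ and does not depend on~$\omega$. Let $(r_i)_{i\in\bar I}$ be real and $\Gamma_\infty$-invariant. Multiplying $y$ by $(e^{r_i})$ preserves $e^{-m}\mathrm dy$, replaces $\omega$ by another admissible function, and translates $\bx(\bb,y,y_S)$ by $\big((\sum_{i\in\alpha}r_i)_\alpha,-\sum r_ie_i\big)$. Every $(u,n)\in V_I$ has this form: write $n=-\sum r'_ie_i$ with $(r'_i)$ invariant, and take $r_i=r'_i+(u_\alpha-\sum_{j\in\alpha}r'_j)/\#\alpha$ for $i\in\alpha$. This proves the invariance.

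Suppose that $\omega(y)\neq0$ and that $\bx(\bb,y,y_S)$ has position $z_0+O(1)$. Then
\[ |y_i|\asymp Y_\alpha=e^{u_\alpha(z_0)/\#\alpha}\qquad(i\in\alpha\in I). \]
Hence $\log_\infty x_0$ is determined up to~$O(1)$. By~\eqref{eq.base} and the argument used for~$\nu$, there are $O(\prod_{\alpha\notin I}e^{u_\alpha(z_0)})$ such bases. Thus $\nu_I$ is translation bounded. Moreover, these bases satisfy $\sum_v|\log_vx_0|\ll R$, where $R=2+|z_0|$.

We now describe $\sS_p(\bb)$, for $p\notin S$, by polynomials. Write $x_0=\prod_{i\in\bA}e_i(\xi_i)$, with $\xi_i\in E^*$ of logarithmic height~$O(R)$, in such a way that at each prime $\mathfrak P$ outside~$S$ the valuations of the~$\xi_i$ are nonnegative and supported on a cone. To do so, choose generators of small height of the required ideals of~$\fo_E[1/S]$, and absorb the remaining $S$-unit of~$T$ into the coordinates of one maximal cone. The $\xi_i$ with $i\in\bar I\cup\bA_D$ are $S$-units.

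In Cox's presentation of the toric scheme over~$\fo_E[1/S]$, the complement of the closure of $D\cup Z$ is the quotient of an open subscheme of $\Aff^{\bA}$. Let $g_1,\dots,g_s$ be equations for the complement of this open subscheme. Put $y_i=1$ for $i\notin\bar I$. If $\mathfrak P\mid p$ and $y\in P_I(\Q_p)$ is integral, then
\[ y\in\sS_p(\bb)\iff\text{some $g_j(\xi y)$ is a unit at~$\mathfrak P$.} \]
Indeed, if $y\in\sS_p(\bb)$, then \eqref{eq.base} shows that the valuations of the $\xi_iy_i$ are supported on a cone, so that $\xi y$ is an integral lift of $x_0\mu(y)\in\Omega_p$. Conversely, if $\xi y$ is such a lift, then $k_{i,p}(x_0\mu(y))$ is the valuation of~$y_i$ for $i\in\bar I$.

Take $\Z$-bases of the~$\mathfrak c_\alpha$ and expand $\Nm_{E/\Q}\big(\sum_jt_jg_j(\xi y)\big)$ in the indeterminates~$t_j$. After clearing denominators at~$S$, its coefficients are integer polynomials~$f_j$ in the coordinates of~$y$. Their number and degrees are bounded, and their coefficients are $e^{O(R)}$. The condition $y\in\sS_p(\bb)$ says that $p$ does not divide all $f_j(y)$. Thus $\fS(\bb)$ is the density of Proposition~\ref{prop.lattice}.

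An integral point~$x$ can be written $x_0\mu(y)$ with $y\in P_I(\Q)$ in all $\sS_p(x_0,\mathfrak c)$. The ideal~$\mathfrak c$ is determined by~$x$, and $y$ is any generator of $\mathfrak c\,\mathfrak a_I(x)$. If $x$ is $I$-generic, the $f_j$ have no nonconstant common factor, so the product $\fS(\bb)$ converges absolutely. None of its factors vanishes, whence $\fS(\bb)>0$ and $\nu_I\neq0$. In general, we obtain
\[ \nu(\Phi)=\sum_\bb\ \sum_{y\in\mathfrak c\cap\bigcap_p\sS_p(\bb)}\omega(y)\,(e^{-m}\Phi)\big(\bx(\bb,y,y)\big). \]

To prove the estimate, we may assume that $Y=\min_{\alpha\in I} Y_\alpha$ is large. The inner sum runs over a box with sides of order~$Y_\alpha$, whose volume~$\Upsilon$ is of order $\prod_{\alpha\in I}e^{u_\alpha(z_0)}$. Regard the summand as a function of $(y,y_S)$, equal to zero unless $y_S\in\prod_{p\in S}\sS_p(\bb)$. When the box is rescaled to a unit cube, its H\"older norm in~$y$ is $O(e^{-m(z_0)}\|\Phi\|)$. In~$y_S$, it is invariant under a fixed open subgroup of $\prod_{p\in S}P_I(\Q_p)$. It is therefore constant on all but a proportion $O(2^{-k})$ of the classes modulo $q=\prod_{p\in S}p^k$.

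Cut each side of the box into $2^k$ equal parts, and apply Proposition~\ref{prop.lattice}, with $\eps/2$, to each small box and each class modulo~$q$. The inner sum then differs from the term of index~$\bb$ in~\eqref{eq.nuI} by
\[ O\Big(e^{-m(z_0)}\|\Phi\|\,\Upsilon\,\big(2^{-ck}+e^{O(k)}e^{|z_0|^\eps}Y^{-\eps/8}\big)\Big). \]
We take for~$k$ a small multiple of $\log Y$ and sum over the bases.
\end{proof}

\subsection{Averaging over the units}\label{ss.mean}
Let $G$ be a torsion-free subgroup of finite index of $T(\Z)\cap K$. In the rest of this subsection, $Z$ has codimension at least two, one of (H1)--(H4) holds, and $I=\sA_U$. We write $P$ and~$\nu_U$ for $P_I$ and~$\nu_I$.

The group~$G$ acts freely on the bases through~$x_0$ and preserves the sets $\sS_p(\bb)$, $p\in S$. By~\eqref{eq.base}, there are finitely many orbits $G\bb_j$; write $\bb_j=(x_j,\mathfrak c_j)$. For $p\notin S$, the number $\sigma_p(\bb)=\vol\sS_p(\bb)$ depends only on the reduction of~$x_0$. Let $\sigma_p^0=1+O(p^{-2})$ be its value for $Z=\varnothing$, and put
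\[ \fS_M(\bb)=\prod_{p\notin S,\ p\leq M}\sigma_p(\bb)\prod_{p\notin S,\ p>M}\sigma_p^0. \]
Let $\overline G$ be the closure of~$G$ in $T_c\times\prod_{p\notin S}T(\Z_p)$, where $G$ maps to~$T_c$ by~$\theta$. Let $\mathrm d\gamma$ be its Haar probability measure. The functions $\fS_M(\gamma\bb_j)$ are continuous on~$\overline G$. They decrease to a function which we still denote by $\fS(\gamma\bb_j)$.

\begin{lemm}\label{lem.tail}
The upper limit, as $R\to\infty$, of the mean of $(\fS_M-\fS)(\gamma\bb_j)$ over $G(R)$ tends to~$0$ as $M\to\infty$. If \textup{(H1)} fails, the same is true for $1-\prod_{p>M}\sigma_p(\gamma\bb_j)$. Under \textup{(H1)} or \textup{(H2)}, $\fS_M$ converges uniformly.
\end{lemm}
\begin{proof}
Each $\sigma_p$ is invariant under $G\cap\mu(\fo_I^*)$. Under (H1), this subgroup has finite index in~$G$, and the assertion is clear.

Otherwise, we view $\pi$ and~$Z$ over the original field. By constructibility of fiber dimensions, there are closed subsets $Y_1,Y_2\subset T_U$, of codimension at least $1$ and~$2$, with the following property modulo almost all primes: $Z$ has codimension at least two in the fibers over the complement of~$Y_1$, and at least one in the fibers over the complement of~$Y_2$. Since $y\mapsto x_0\mu(y)$ is flat onto a fiber, we have, for large~$p$,
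\[ 1-\sigma_p(\gamma\bb_j)\ll\frac1{p^2}+\sum_{\fp\mid p}\Big(\frac1p\,\mathbf 1_{\pi(\gamma x_j)\in Y_1\bmod\fp}+\mathbf 1_{\pi(\gamma x_j)\in Y_2\bmod\fp}\Big). \]
Under (H2), we can take $Y_1=Y_2=\varnothing$.

In the remaining cases, we may replace $G$ by a subgroup of finite index and assume that $\pi(G)\subset T_U(E)\simeq\gm^n(E)$ is torsion-free. It has finite index in the units of~$T_U$. A rational point which lies in a subtorus~$H$ lies in the intersection of the conjugates of~$H$, which is defined over the ground field. So (H3) implies $\varrho>1$ for~$\pi(G)$. If (H4) holds but neither (H1) nor (H3) does, then $\fo_F^*$ has rank one, and we can arrange that $\pi(G)=\langle\upsilon\rangle^n$. The image of the uniform probability on $G(R)$ is bounded by a constant times the uniform probability on a box of size $O(R)$ in~$\pi(G)$. We conclude by applying Proposition~\ref{prop.units} to the sets $\pi(x_j)^{-1}Y_k$.
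\end{proof}

Write $P(\R)=\R_{>0}^{\sA_U}\times P^1$, where $P^1$ is defined by $|\Nm y_\alpha|=1$. Accordingly, $e^{-m}\mathrm dy=\mathrm du\dd^1y$. On $V=\iota(\R^{\sA_U})\oplus N^0$, let $\mathrm dz$ be the product of $\mathrm du$ and of the measure giving $\log_\infty G$ covolume~$1$. Define a finite measure~$\kappa$ on $T_c\times\Xi$ by
\begin{equation}\label{eq.kappa}
\kappa(f)=\sum_j\int_{\overline G}\fS(\gamma\bb_j)\iint\omega(y)\,f\big(\theta(\gamma)\theta(x_j\mu(y)),x_j\mu(y_S)\big)\dd^1y\dd y_S\dd\gamma,
\end{equation}
where $y\in P^1$ and $y_S\in\prod_{p\in S}\sS_p(\bb_j)$.

\begin{prop}\label{prop.mean}
Let $f$ be continuous on~$\mathsf Y$, with $|f|\ll e^{-c|z|}$. Let $\Pi\subset V$ be a polytope whose direction, together with~$V_U$, spans~$V$. As $t\to\infty$, the mean of $\nu_U(f^v)$ over $v\in t\Pi$ tends to $\int f\dd z\dd\kappa$. Under \textup{(H1)}, $\nu_U(f^v)$ equals this integral for all~$v$.
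\end{prop}
\begin{proof}
Let $f_0=\int_Vf\dd z$, and let $\chi$ be continuous with compact support on~$V$. Since $\nu_U$ is translation bounded,
\[ \int_V\chi(v)\,\nu_U(f^{tv})\dd v=t^{-\dim V}\int\chi(z/t)f_0\dd\nu_U+o(1). \]
In~\eqref{eq.nuI}, the point $\bx(\gamma\bb_j,y,y_S)$ has position $\iota(u)+\log_\infty\gamma+O(1)$. Its other two components are those in~\eqref{eq.kappa} and do not depend on~$u$. By Weyl's theorem, for $\phi$ continuous on~$\overline G$ and $\chi_0$ continuous with compact support on~$N^0$,
\[ t^{-\dim N^0}\sum_{\gamma\in G}\phi(\gamma)\chi_0(t^{-1}\log_\infty\gamma)\to\int\phi\int\chi_0. \]
We apply this with $\fS_M$ in place of~$\fS$ and let $M\to\infty$, using Lemma~\ref{lem.tail}. It follows that $\int\chi(v)\nu_U(f^{tv})\dd v$ tends to $\kappa(f_0)\int\chi$. As $\nu_U(f^v)$ is bounded, this extends to all $\chi\in L^1(V)$.

Take for~$\chi$ the density of the convolution of the uniform probabilities on~$\Pi$ and on a ball of~$V_U$. Since $\nu_U(f^v)$ is invariant under~$V_U$, we get the first assertion. The second follows because $V_U=V$ under~(H1).
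\end{proof}

\subsection{The leading term}
We keep the assumptions of \S\ref{ss.mean} and take $L=-(K_X+D)$, with the $l_i$ as in Lemma~\ref{lem.cones}. Let $C$ run over the $b$-dimensional cones of~$\sC$. Let $d(z)$ be the distance from~$z$ to the union of the cones of~$\sC$ of smaller dimension. Let $\Pi$ and~$\Pi_C$ be the compact slices $m=1$ of $\sC$ and~$C$.

A linear form which is nonnegative and not identically zero on~$C$ is $\gg d(v)$ at $v\in C$. This applies to all~$u_\alpha$, by Lemma~\ref{lem.cones}, and to those $\lambda_i(n)$ which do not vanish on~$C$. Since $\varphi(n)=0$ on~$C$, Lemma~\ref{lem.arch} shows that the limit
\[ j_C(\bx)=\lim_{v\in C,\ d(v)\to\infty}(h-m)(\bx+v) \]
exists, and that
\begin{equation}\label{eq.jC}
(h-m)(\bx)=j_C(\bx)+O(e^{-cd(z)})\qquad\text{if }\dist(z,C)\leq c_1d(z),
\end{equation}
for a small constant~$c_1>0$. The function~$j_C$ is invariant under~$V_C$ and uniformly H\"older on unit balls. When $d(v)$ is large, $z+v$ lies in~$\sK$ and $\dist(z+v,\sC)=\dist(z,V_C)$. So Lemma~\ref{lem.cones} gives
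\begin{equation}\label{eq.jlower}
j_C(\bx)\geq c\dist(z,V_C)-O(1).
\end{equation}
Choose Haar measures $\mathrm dv$ on~$V_C^0$ and $\mathrm d\bar z$ on $V/V_C$ such that $\mathrm dz=\mathrm dv\dd m\dd\bar z$. We define
\begin{equation}\label{eq.Theta}
\Theta=\sum_C\vol(\Pi_C)\int_{(V/V_C)\times T_c\times\Xi}e^{-j_C}\dd\bar z\dd\kappa .
\end{equation}
This number is finite by~\eqref{eq.jlower}, and positive if and only if $\kappa\neq0$.

Let $\psi$ be a function on~$\R$, supported in $[-2,2]$, bounded by~$1$, and with Lipschitz constant at most~$t$. Put $\psi_1(r)=e^r\psi(r)$. For each~$C$, fix a linear projection $\pr\colon V\to V_C^0$ and a smooth compactly supported function~$\vartheta$ on~$V_C^0$ of integral~$1$. Set
\[ f_C=\vartheta(\pr z)\,e^{-j_C}\,\psi_1(m+j_C). \]
On the support of~$f_C$, \eqref{eq.jlower} gives $|z|\ll j_C+O(1)$. Hence $|f_C|\ll e^{-c|z|}$, and the H\"older norm of~$f_C$ on the unit ball around~$z$ is $O(te^{-c|z|})$. Moreover,
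\begin{equation}\label{eq.intf}
\sum_C\vol(\Pi_C)\int f_C\dd z\dd\kappa=\Theta\int_\R\psi_1(r)\dd r.
\end{equation}

\begin{lemm}\label{lem.smooth}
For $\eps>0$ and $t\geq2$, uniformly in~$\psi$,
\[ e^{-t}\sum_{x\textup{ integral}}\psi(h(x)-t)=\sum_C\int_{t\Pi_C}\nu_U(f_C^v)\dd v+O(t^{b-2+\eps}). \]
\end{lemm}
\begin{proof}
The left side is $\nu(\Phi_0)$, where $\Phi_0=e^{m-h}\psi_1(h-t)$. We compare $\Phi_0$ with the functions
\[ \Phi_C=\int_{t\Pi_C}f_C^v\dd v=e^{-j_C}\psi_1(m+j_C-t)\int_{t\Pi_C}\vartheta(\pr(z-v))\dd v. \]
One has $|\Phi_C|\ll e^{-c\dist(z,t\Pi_C)}$. Also $|\Phi_0|\ll e^{-c\dist(z,t\Pi)}$ for $z\in\sK$. Indeed, on the support of~$\Phi_0$ the point $\mathsf r(z)$ is within $O(1)$ of~$t\Pi$, and $|\mathsf r(z)-z|\ll\ell(z)-m(z)$.

Suppose that $d(z)$ is large and that $\dist(z,t\Pi)\leq c_1d(z)$, with $c_1$ small enough. Then the nearest point of~$t\Pi$ is interior to one cone~$C$, and the other cones are at distance $\gg d(z)$. The last integral in~$\Phi_C$ equals~$1$, so \eqref{eq.jC} gives $\Phi_0-\Phi_C\ll te^{-cd(z)}$. In all cases, therefore,
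\[ \Big|\Phi_0-\sum_C\Phi_C\Big|\ll e^{-c\dist(z,t\Pi)}\min(1,te^{-cd(z)})\qquad(z\in\sK). \]
Since $\nu$ is translation bounded, the integral of the right side is $O(t^{b-2}\log t)$.

Next let $v\in t\Pi_C$. Cut $f_C^v$ by a partition of unity into pieces supported in unit balls. The pieces at distance more than $c_1d(v)$ from~$v$ contribute $O(e^{-cd(v)})$ to $\nu(f_C^v)$ and to $\nu_U(f_C^v)$. On the others, all $u_\alpha$ are at least $cd(v)-O(1)$, and we apply Proposition~\ref{prop.local}. Thus
\[ \nu(f_C^v)-\nu_U(f_C^v)\ll\min\big(1,t\exp(t^\eps-cd(v))\big). \]
The part of $t\Pi_C$ where $d(v)\ll t^\eps$ has measure $O(t^{b-2+\eps})$, and the rest is negligible.
\end{proof}

\begin{theo}\label{thm.main}
Let $X$ be a smooth projective toric variety over a number field~$F$, and let $D$ be an invariant reduced divisor such that $-(K_X+D)$ is big. Let $Z$ be a closed subset of $U=X\setminus D$ of codimension at least two. Fix an integral structure on $U\setminus Z$ and a height for $-(K_X+D)$. If one of \textup{(H1)--(H4)} holds, then
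\[ \mathrm N(B)=(\Theta+o(1))\,B(\log B)^{b-1}\qquad(B\to\infty), \]
where $b=\dim\sC$ and $\Theta$ is given by \eqref{eq.kappa} and~\eqref{eq.Theta}. Moreover:
\begin{enumerate}
\item[a)] Under \textup{(H1)}, the term $o(1)$ is $O((\log B)^{-1+\eps})$ for every $\eps>0$.
\item[b)] $\Theta$ is the limit, as $M\to\infty$, of the constants obtained by dropping the avoidance of~$Z$ at the places of residue characteristic greater than~$M$.
\item[c)] Under \textup{(H1)} or \textup{(H2)}, one has $\Theta>0$ if there is an integral point~$x$ such that $Z$ has codimension at least two in the fiber of~$\pi$ through~$x$.
\item[d)] In the other cases, take an integral structure on~$U$ with an integral point, and impose the avoidance of~$Z$ at the places of residue characteristic greater than~$M$. Then $\Theta>0$ if $M$ is large enough.
\end{enumerate}
\end{theo}
\begin{proof}
By Lemma~\ref{lem.cones}, Proposition~\ref{prop.mean} applies to~$\Pi_C$. With Lemma~\ref{lem.smooth} and~\eqref{eq.intf}, it gives, for fixed~$\psi$,
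\[ \sum_{x\text{ integral}}\psi(h(x)-t)=e^tt^{b-1}\Big(\Theta\int e^r\psi(r)\dd r+o(1)\Big). \]
Under (H1), the term $o(1)$ is $O(t^{-1+\eps})$, uniformly in~$\psi$. We bound the characteristic function of $(-1,0]$ from above and below by such functions, with Lipschitz constant~$t$ under (H1) and with an arbitrarily large fixed one otherwise. Summing over $t=\log B,\ \log B-1,\dots$ yields the asymptotic formula and~a).

The integral structures in b) and~d) require enlarging~$S$, but the added primes do not contribute to $n_S$ or~$h_S$. Integrating over them in~\eqref{eq.nuI} shows that their constants are given by the same formulas with a modified~$\fS$. In~b), it is~$\fS_M$, and we use monotone convergence. In~d), it is $\prod_{p\leq M}\sigma_p^0\prod_{p>M}\sigma_p$, whose mean is positive for large~$M$ by Lemma~\ref{lem.tail}. In~c), the function~$\fS$ is continuous on~$\overline G$ by the same lemma. It is positive at the base attached to~$x$ in the proof of Proposition~\ref{prop.local}, so $\kappa\neq0$.
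\end{proof}

\subsection{Lower order terms and power savings}
We return to an arbitrary big divisor~$L$ and an arbitrary closed subset $Z\neq U$. Since $\nu$ is translation bounded, the height zeta function
\[ \mathrm Z(s)=\sum_{x\text{ integral}}H(x)^{-s}=\nu(e^{m-sh}) \]
converges for $\operatorname{Re}s>a$.

\begin{prop}\label{prop.zeta}
If $(X,D,L)$ is anchored, then $\mathrm Z(s)$ continues meromorphically to some half-plane $\operatorname{Re}s>a-\delta$, with polynomial growth in vertical strips. Its only possible pole there is $s=a$, of order at most~$b$.
\end{prop}
\begin{proof}
Let $\tau\in\{1,\sqrt2\}$. Take a simplicial subdivision of the fan of~$V$. Choose a generator~$w$ of each ray, with $\ell(w)=\tau$ for the rays in~$\sK$. Write $z=\sum t_w(z)w$, with nonnegative coefficients supported on a cone. The functions
\[ \vartheta_k(z)=\prod_w\max(0,1-|t_w(z)-k_w|), \]
indexed by families of nonnegative integers, form a Lipschitz partition of unity. The function~$\vartheta_k$ is supported within a bounded distance of $z_k=\sum k_ww$. It vanishes on~$\sK$ unless the support of~$k$ spans a cone of~$\sK$.

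Fix such a cone, with generators $w_1,\dots,w_q$. Number them so that those in~$\sC$ are $w_1,\dots,w_{q_0}$; then $q_0\leq b$. The contribution of this cone to $\mathrm Z(s)$ is
\[ \sum_{k_1,\dots,k_q\geq1}\nu(\Phi_k)\prod_j\zeta_j^{k_j},\qquad \zeta_j=e^{m(w_j)-s\tau},\quad \Phi_k=\vartheta_k\,e^{m-m(z_k)-s(h-\ell(z_k))}. \]
For $\operatorname{Re}s$ bounded, $\Phi_k$ is bounded and $\|\Phi_k\|\ll1+|s|$.

Let $j\leq q_0$, and let $k'$ be obtained from~$k$ by adding~$1$ to~$k_j$. Then $\vartheta_{k'}(z+w_j)=\vartheta_k(z)$. On the support of~$\vartheta_k$, one has $\lambda_i(\log_\infty x_\infty)\geq k_j\lambda_i(n(w_j))-O(1)$. So Lemma~\ref{lem.arch} gives $h(\bx+w_j)=h(\bx)+\tau+O(e^{-ck_j})$ there, whence
\[ \Phi_{k'}(\bx+w_j)=\Phi_k(\bx)+O(|s|e^{-ck_j}). \]
Let $I=I(w_j)$, which is nonempty because $m(w_j)>0$. By hypothesis $w_j\in V_I$, so $\nu_I$ is invariant under~$w_j$. Also $u_\alpha(z_k)\gg k_j$ for $\alpha\in I$. Proposition~\ref{prop.local}, applied to $\Phi_k$ and~$\Phi_{k'}$, now gives
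\[ \nu(\Phi_{k'})-\nu(\Phi_k)\ll(1+|s|)\exp(|k|^{1/2}-ck_j). \]

Multiply the series by $\prod_{j\leq q_0}(1-\zeta_j)$. Its coefficients become mixed differences of the $\nu(\Phi_k)$, extended by zero to the indices with a vanishing entry. The last bound remains true for this extension. We apply it to the index $j\leq q_0$ for which $k_j$ is largest. The new coefficients are therefore
\[ \ll(1+|s|)\exp\Big(|k|^{1/2}-c\sum_{j\leq q_0}k_j\Big). \]
On the line $\operatorname{Re}s=a$, one has $|\zeta_j|=1$ for $j\leq q_0$ and $|\zeta_j|<1$ for $j>q_0$. Hence the new series converges normally on compact subsets of a strip around this line, and is $O(1+|s|)$.

Thus $(1-e^{\tau(a-s)})^b\,\mathrm Z(s)$ is holomorphic and $O(1+|s|)$ in such a strip, for both values of~$\tau$. The functions $1-e^{a-s}$ and $1-e^{\sqrt2(a-s)}$ vanish simultaneously only at $s=a$. As $\sqrt2$ is badly approximable, one of them is $\gg1/|s|$ in absolute value when $|s-a|\geq1$. The proposition follows.
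\end{proof}

\begin{theo}\label{thm.power}
Let $X$ be a smooth projective toric variety over a number field, $D$ an invariant reduced divisor with $U=X\setminus D\neq T$, and $L$ a big divisor. The following are equivalent:
\begin{enumerate}
\item[a)] The triple $(X,D,L)$ is anchored.
\item[b)] For every closed subset $Z\neq U$ of~$U$, every integral structure on $U\setminus Z$ and every height for~$L$, there are $\delta>0$ and a polynomial~$Q$ of degree at most $b-1$ such that
\[ \mathrm N(B)=B^aQ(\log B)+O(B^{a-\delta}). \]
\item[c)] The same holds with the error term $o(B^a)$.
\end{enumerate}
Suppose that these conditions hold and that $Z$ has codimension at least two. Then there is a dense open subset $T^\circ\subset T$, independent of the integral structure and equal to~$T$ if $Z=\varnothing$, such that $\deg Q=b-1$ whenever $T^\circ$ contains an integral point.
\end{theo}
\begin{proof}
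Consider a Dirichlet series with nonnegative coefficients which converges for $\operatorname{Re}s>a>0$ and has the properties stated in Proposition~\ref{prop.zeta}. By the Tauberian theorem of~\cite[Appendice~A]{CLT01}, its summatory function has an expansion as in~b). So a) implies~b), which implies~c).

Assume a). Let $C$ be a $b$-dimensional cone of~$\sC$ and let $I=I(z)$ for $z$ in its relative interior, so that $C\subset V_I$. Let $T^\circ$ be an open set of $I$-generic points. If it contains an integral point, there is a compactly supported H\"older function $\Phi\geq0$ with $\nu_I(\Phi)>0$. By Proposition~\ref{prop.local}, $\nu(\Phi^v)\to\nu_I(\Phi)$ as $v\to\infty$ in any closed subcone of the relative interior of~$C$. There are $\gg(\log B)^{b-1}$ such translates with disjoint supports on which $\log B-O(1)\leq h\leq\log B$. Hence $\mathrm N(B)\gg B^a(\log B)^{b-1}$.

It remains to show that c) fails if the triple is not anchored. Let $w=(u,n)$ generate a ray of~$\sC$, with $\ell(w)=1$, $I=I(w)$ and $n\notin N_I$. Let $Z$ be the union of the components of $U\setminus T$ not indexed by~$I$. For $p\in S$, let $\Omega_p$ be the maximal compact subgroup of~$T(\Q_p)$. Let $h$ be the height for which all~$\eta_v$ and~$\eta_\infty$ vanish. Then $n_S=0$, $h_S=0$ and $h=\ell(z)$. Every integral point maps to a unit of $T/\mu(P_I)$, so the classes of the $\log_\infty x$ in $N/N_I$ lie in a discrete subgroup~$\Lambda$.

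Let $\sigma$ be the smallest cone of~$\Sigma$ containing~$n$, and let $x_\sigma=\lim_{t\to\infty}\mathbf e(tn)\in X(\R)$. Given a small $\eps>0$, choose a smooth function $\eta\colon X(\R)\to[0,1]$, equal to~$1$ near~$x_\sigma$, such that $\log_\infty x$ is within~$\eps$ of the span of~$\sigma$ whenever $\eta(x)\neq0$. The counting functions of the heights $h-\eps\eta$ and~$h$ differ at $B=e^t$ by
\[ \Delta(t)=\#\{x\text{ integral}\ ;\ t<h(x)\leq t+\eps\eta(x)\}. \]
Since $w$ spans a ray of the fan of~$V$, the subspace of~$V$ on which $u_\alpha=0$ for $\alpha\notin I$ and the second component lies in the span of~$\sigma$ is the line~$\R w$. For large~$t$, the points counted by $\Delta(t)$ thus satisfy $z(x)=tw+O(\eps)$. Therefore $\Delta(t)=0$ unless the class of~$tn$ is within $O(\eps)$ of~$\Lambda$. This class is nonzero, so for small~$\eps$ the function~$\Delta$ vanishes at arbitrarily large values of~$t$.

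On the other hand, the point $1\in T(\Q)$ is integral and $I$-generic. Taking $\omega(1)>0$ in~\eqref{eq.nuI}, we see that $(0,1,1)\in\mathsf Y$ lies in the support of~$\nu_I$. Let $\Phi\geq0$ be a smooth function, positive at this point and supported very close to it. As $Z$ is invariant, $\nu_I$ is invariant under multiplication of~$x_\infty$ by the group~$G$ of \S\ref{ss.mean}. Write $w=\iota(u)+n^0$, with $\iota(u)\in V_I$ and $n^0\in N^0$. The group $T_c\,\mathbf e(N^0)/G$ is compact, so $\mathbf e(tn^0)$ tends to its identity along some sequence $t\to\infty$. Along this sequence, Proposition~\ref{prop.local} gives $\nu(\Phi^{tw})\to\nu_I(\Phi)>0$. For large~$t$, one has $\eta(x_\infty)=1$ and $|h-t|<\eps/2$ on the support of~$\Phi^{tw}$. Hence $\Delta(t-\eps/2)\gg e^{at}$ along the sequence.

It follows that $e^{-at}\Delta(t)$ is not a polynomial up to~$o(1)$, and c) fails for one of the two heights.
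\end{proof}

\end{document}
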